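\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RG}{\ensuremath{\mathcal{G}(n,r)}}
\newcommand{\US}{\ensuremath{[0,1]^2}}
\newenvironment{Proof}[1][Proof]{\par\noindent{\bf #1}\hspace{0.4cm}}{\hfill$\Box$\par\medskip}

\title{A Short Proof of the Sharp Threshold for\\Hamiltonicity of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\'iaz, Mitsche and P\'erez proved that, in every $\ell_p$ norm, the random geometric graph $\RG$ has a sharp threshold for Hamiltonicity at $r=\sqrt{\frac{\log n}{\alpha_p n}}$, with $\alpha_p$ the area of the $\ell_p$ unit disk. We give a short, self-contained proof of their theorem. After the unit square is cut into cells, one union bound over explicit disjoint routes shows that from each cell we can get nearer to a fixed corner in at most five steps through well-populated cells. The cycle is then grown from that corner, one cell at a time, in linear time.
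\end{abstract}

\section{Introduction}

A graph is \emph{Hamiltonian} if some cycle passes through all of its vertices, and such a cycle is a \emph{Hamiltonian cycle}. Recognizing Hamiltonian graphs is NP-complete~\cite{GJ}, but in random graphs the obstructions tend to be local. For instance, the binomial random graph has the same threshold for Hamiltonicity as for minimum degree two~\cite{KS}. We write ``a.a.s.'' (\emph{asymptotically almost surely}) for events whose probability tends to $1$ as the number $n$ of vertices grows.

The vertices of the \emph{random geometric graph} $\RG$, a model going back to Gilbert~\cite{Gilbert}, are $n$ independent uniform points of $\US$. Two of them are adjacent when their distance is at most $r$. We measure distances in the $\ell_p$ norm $\|\cdot\|$, for a fixed $1\le p\le\infty$, and denote the area of its unit disk by $\alpha_p$. Penrose showed that connectivity has a sharp threshold at $r=\sqrt{\log n/(\alpha_p n)}$ (see~\cite{Pen99,Pen03}). Petit~\cite{Petit} found Hamiltonian cycles for $r=\omega(\sqrt{\log n/n})$, and D\'iaz, Mitsche and P\'erez then proved that the two properties have the same sharp threshold.

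\begin{theorem}[\cite{DMP}]\label{thm:main}
Fix $1\le p\le\infty$ and $\epsilon>0$.
\begin{itemize}
\item For $r=\sqrt{\frac{\log n}{(\alpha_p+\epsilon)n}}$, the graph $\RG$ is a.a.s.\ not Hamiltonian.
\item For $r=\sqrt{\frac{\log n}{(\alpha_p-\epsilon)n}}$, where $\epsilon<\alpha_p$, the graph $\RG$ is a.a.s.\ Hamiltonian.
\end{itemize}
\end{theorem}

More is now known. Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW} and M\"uller, P\'erez-Gim\'enez and Wormald~\cite{MPW} showed that, as $r$ increases, the graph a.a.s.\ becomes Hamiltonian at the moment it becomes $2$-connected.

These proofs cut the square into small cells, determine the component structure of a graph on the \emph{dense} cells (those with many vertices), and build the cycle along a traversal of a spanning tree. Much of the work lies in the middle step. In~\cite{DMP} it takes an analysis of the boundary curve of a component, in six cases. The simplest earlier proof that we know of is the one for the Euclidean norm in the book of Frieze and Karo\'nski~\cite[Section~11.2]{FK}. It bounds the number of non-dense cells in every large block, links the fully dense rows and columns of the blocks into one component, and excludes other components by looking at half-disks around their extreme cells. It then traverses a spanning tree, and finally adds the vertices of the non-dense cells.

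The proof given here needs neither an analysis of components nor a tree traversal. We write down disjoint routes of at most five steps that lead from a given cell towards the bottom left corner (Lemma~\ref{lem:routes}). There are so many that a.a.s.\ one of them is made of dense cells, wherever we start (Lemma~\ref{lem:dense}). The cycle is then obtained by induction on the distance from that corner. No result on random geometric graphs is assumed, not even the connectivity threshold, and the linear time algorithm of~\cite{DMP} is recovered as a corollary.

Several ingredients are borrowed. Dense cells, close cells and the separate counts for the interior, the sides and the corners come from~\cite{DMP}. We insert each cell between two vertices of a dense cell, which is how cells with few vertices are handled in~\cite{BBKMW,FK}, following~\cite{DMP}. Moving ever nearer to a target is the idea of greedy routing, but demanding progress at every step requires a radius larger by a constant factor~\cite{WYYJ}. What is new, to our knowledge, is the family of routes in Lemma~\ref{lem:routes}, which avoids this loss by also using the steps that start in the wrong direction.

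\section{Proof of Theorem~\ref{thm:main}}

The lower bound is the standard second moment argument for isolated vertices, which we include for completeness.

\medskip
\begin{Proof}[Proof of the lower bound of Theorem~\ref{thm:main}.]
Let $r=\sqrt{\frac{\log n}{(\alpha_p+\epsilon)n}}$, and fix $\delta>0$ with $\gamma:=\alpha_p(1+\delta)^2/(\alpha_p+\epsilon)<1$. Place $\Theta(1/r^2)$ disjoint disks of radius $(1+\delta)r$ in $\US$; each has area $q=\gamma\log n/n$. Let $E_i$ be the event that the $i$th disk contains exactly one vertex and that this vertex is within $\delta r$ of the centre. Such a vertex is isolated. With $s=\alpha_p\delta^2r^2$ and $i\ne j$, we have
\begin{align*}
\Pr(E_i)&=ns(1-q)^{n-1}=n^{-\gamma+o(1)},\\
\Pr(E_i\cap E_j)&=n(n-1)s^2(1-2q)^{n-2}\le(1-q)^{-2}\Pr(E_i)\Pr(E_j).
\end{align*}
So the number $Z$ of events $E_i$ that occur satisfies $\mathbb EZ=n^{1-\gamma+o(1)}\to\infty$ and $\operatorname{Var}Z\le\mathbb EZ+o((\mathbb EZ)^2)$. By Chebyshev's inequality, a.a.s.\ $Z>0$.
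\end{Proof}

From now on $r=\sqrt{\frac{\log n}{(\alpha_p-\epsilon)n}}$ and $n$ is large. For a positive integer $k$, put
\[
Q=\{(a,b)\in\mathbb Z^2:\ a,b>0,\ \|(a,b)\|<k\},\qquad K=|Q|,\qquad \beta=\frac1{(\alpha_p-\epsilon)(k+2)^2}.
\]
Since $K$ counts the lattice points in a quarter of a disk of radius $k$, we have $4K/k^2\to\alpha_p$ as $k\to\infty$. We can therefore fix $k$ so that
\begin{equation}\label{eq:k}
4K\beta>1.
\end{equation}

Let $m=\lceil(k+2)/r\rceil$, so that $n/m^2\sim\beta\log n$. Partition $\US$ into $m^2$ square \emph{cells} of side $1/m$, named by their coordinates $(x,y)\in\{0,\dots,m-1\}^2$, with $(0,0)$ at the bottom left. Cells $c$ and $d$ are \emph{close} if $\|c-d\|\le k$. Two vertices in the same cell or in close cells are adjacent, because their distance is at most $(k+2)/m\le r$. A cell is \emph{dense} if it holds at least $M=(2k+1)^2$ vertices. Note that each cell is close to at most $M-1$ others.

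The \emph{level} of the cell $(x,y)$ is $x+y$. A \emph{route} for a cell $c$ is a sequence of cells $c_1,\dots,c_j$, with $1\le j\le5$, such that consecutive terms of $c,c_1,\dots,c_j$ are close and $c_j$ has lower level than $c$. The route is \emph{dense} if $c_1,\dots,c_j$ are all dense; nothing is required of $c$. Routes are \emph{disjoint} if no two of them share a cell.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\fill[black!12] (0,0) circle (1);
\draw[black!35] (-3,-2) grid (1,2);
\foreach \s in {1,-1}{
  \draw[thick] (0,0)--(-0.55,0.5*\s)--(-1.55,0.5*\s);
  \draw[thick] (0,0)--(0.55,0.5*\s)--(0.55,1.5*\s)--(-2.45,1.5*\s);
  \foreach \u/\v in {-0.55/0.5,-1.55/0.5,0.55/0.5,0.55/1.5,-0.45/1.5,-1.45/1.5,-2.45/1.5}
    {\fill (\u,\v*\s) circle (0.06);}
}
\draw[fill=white] (0,0) circle (0.07);
\node at (0.35,0) {$c$};
\node at (-1.8,0.5) {$A$};
\node at (-1.8,-0.5) {$A'$};
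\node at (-2.74,1.5) {$B$};
\node at (-2.74,-1.5) {$B'$};
\end{tikzpicture}
\end{center}
\caption{The four routes given by one $(a,b)\in Q$. Grid lines are $k$ cells apart.}
\label{fig:routes}
\end{figure}

\begin{lemma}\label{lem:routes}
Every cell other than $(0,0)$ has a route. All but $O(1)$ cells have $2K$ disjoint routes, and all but $O(m)$ cells have $4K$ disjoint routes.
\end{lemma}
\begin{Proof}
For the first statement, take the next cell to the left or the next cell below.

Now let $c=(x,y)$, where by symmetry $x\ge y$. For each $(a,b)\in Q$, consider the following two sequences, written in coordinates $(X,Y)$ relative to $c$:
\begin{align*}
A:\quad&(-a,b),\ (-a-k,b);\\
B:\quad&(a,b),\ (a,b+k),\ (a-k,b+k),\ (a-2k,b+k),\ (a-3k,b+k).
\end{align*}
Let $A'$ and $B'$ be their mirror images under $Y\mapsto-Y$ (see Figure~\ref{fig:routes}). This gives $4K$ sequences. In each, the first term has norm less than $k$, the later steps have norm $k$, and the last term has $X+Y<0$ because $0<a,b<k$. So each sequence that stays inside the square is a route for $c$.

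The sequences are disjoint. Those of type $A$ lie in the region $\{X<0,\ 0<Y<k\}$, those of type $B$ lie in the rest of the half-plane $Y>0$, and types $A'$ and $B'$ lie in the mirror images of these two regions. Within one type, any term determines $a$ and $b$ modulo $k$, and hence determines the sequence.

Say that $c$ is \emph{near} a side of the square if it lies in the $3k$ rows or columns along that side. As all terms have $|X|,|Y|<3k$, a sequence can cross a side only if $c$ is near it. All but $O(m)$ cells are near no side, and for them all $4K$ sequences are routes. If $c$ is near exactly one side, then $x\ge y$ forces this to be the bottom or the right side. At the bottom, the $2K$ sequences of types $A$ and $B$ stay inside. On the right, those of types $A$ and $A'$ do. Only $O(1)$ cells are near two sides.
\end{Proof}

\begin{lemma}\label{lem:dense}
A.a.s., every cell other than $(0,0)$ has a dense route.
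\end{lemma}
\begin{Proof}
Fix a cell and $t\le4K$ disjoint routes for it. If none of them is dense, then one of the at most $5^t$ ways to select a cell from each route yields only non-dense cells. These $t$ cells are distinct, so they have total area $q=t/m^2$, and together they hold at most $tM$ vertices. Since $nq\sim t\beta\log n$ and $t,M$ are bounded, this has probability at most
\[
5^t\sum_{i=0}^{tM}\binom ni q^i(1-q)^{n-i}\le 5^te^{-q(n-tM)}\sum_{i=0}^{tM}(nq)^i=n^{-t\beta+o(1)}.
\]
By Lemma~\ref{lem:routes}, the probability that some cell other than $(0,0)$ has no dense route is therefore at most
\[
O(1)\,n^{-\beta+o(1)}+O(m)\,n^{-2K\beta+o(1)}+m^2\,n^{-4K\beta+o(1)}.
\]
This tends to $0$ by~\eqref{eq:k}, since $m\le\sqrt n$.
\end{Proof}

\begin{Proof}[Proof of the upper bound of Theorem~\ref{thm:main}.]
Assume the conclusion of Lemma~\ref{lem:dense}. We add the cells one at a time, maintaining a cycle through exactly the vertices in the cells added so far. The cell $(0,0)$ is dense, because every route for $(1,0)$ ends there. We add it first, taking any cycle through its vertices.

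\emph{A new cell $c$ can be added whenever it is close to a dense cell $d$ that has already been added.} If $c$ is empty, the cycle does not change. Otherwise, take an edge $uv$ of the cycle with both ends in $d$, and replace it by a path that goes from $u$ through all the vertices of $c$ to $v$. Such an edge exists: there were at least $M-1$ of them when $d$ was added, and each one lost since then was used to add a different cell close to $d$, of which there are at most $M-2$ besides $c$ and $d$.

Now go through the cells $c\ne(0,0)$ in order of increasing level. Let $c_1,\dots,c_j$ be a dense route for $c$. The cell $c_j$ has lower level than $c$, so it has already been added. Hence we can add $c_{j-1},\dots,c_1,c$ in this order, skipping any that were added before. In the end every cell has been added, and the cycle is Hamiltonian.
\end{Proof}

The proof is an algorithm. As in~\cite{DMP}, the input is the list of coordinates of the vertices, and arithmetic operations on reals, including rounding, have unit cost.

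\begin{corollary}[\cite{DMP}]
Fix $0<\epsilon<\alpha_p$. For $r\ge\sqrt{\frac{\log n}{(\alpha_p-\epsilon)n}}$, a Hamiltonian cycle of $\RG$ can a.a.s.\ be found in time $O(n)$.
\end{corollary}
\begin{Proof}
Decreasing $r$ only removes edges, so we may assume equality. Distribute the vertices among the $m^2=O(n/\log n)$ cells in time $O(n)$. For each cell other than $(0,0)$, test the at most $4K+1$ routes constructed in Lemma~\ref{lem:routes}. By the proof of Lemma~\ref{lem:dense}, a.a.s.\ this finds a dense route every time. Store the cycle as a linked list, and keep for each cell a list of the cycle edges inside it. Adding a cell with $h$ vertices then takes time $O(1+h)$, which is $O(n)$ in total.
\end{Proof}

\section{Conclusion and outlook}

The proof reaches the sharp constant because, for a cell away from the boundary, almost every cell close to it starts a route of its own. Up to a factor $n^{o(1)}$, blocking all these routes is no more likely than emptying their first cells, which is essentially the event that creates an isolated vertex. Since $k$ is fixed, a small constant fraction of each disk is wasted, and so the argument does not give the hitting time theorems of~\cite{BBKMW,MPW}. It would be interesting to know whether explicit routes can shorten those proofs as well.

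\end{document}
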